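\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\RR{\mathbb{R}}
\def\h{\mathrm{ht}}
\def\Des{\mathrm{Des}}
\def\Ann{\mathrm{Ann}}

\begin{document}
\title{Annihilator ideals for involutions in affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Vazirani conjectured that the affine extensions of the Hecke algebra ideals attached to fixed-point-free involutions are annihilators of minimal elements in quasiparabolic modules. We give this statement a precise form in types $\tilde A$ and $\tilde C$ and prove it, allowing unequal parameters. The result extends to every class of twisted involutions in an affine Weyl group with perfect linear part. More generally, we show that the module of any quasiparabolic class of twisted involutions in a Coxeter group of finite rank is finitely presented.
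\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $\ell$. Suppose a group $\langle\theta\rangle$ of order two acts on $W$, possibly trivially, by automorphisms preserving $S$. A \emph{twisted involution} is an element $z$ of the coset $W\theta\subset W\rtimes\langle\theta\rangle$ with $z^2=1$. We set $\ell(w\theta)=\ell(w)$, and omit $\theta$ when it acts trivially. A \emph{class} is an orbit $\cK$ of twisted involutions under the action $w\cdot z=wzw^{-1}$ of $W$. Choose $x_0\in\cK$ of minimal length and define $\h(z)=\frac12(\ell(z)-\ell(x_0))$.

Following Rains and Vazirani \cite{RV}, one says that $\cK$ is \emph{quasiparabolic} if these conditions hold for all $z\in\cK$, all $s\in S$, and all reflections $t\in W$:
\begin{itemize}
\item[] (QP1) If $\h(t\cdot z)=\h(z)$ then $t\cdot z=z$.
\item[] (QP2) If $\h(t\cdot z)>\h(z)$ and $\h(st\cdot z)<\h(s\cdot z)$ then $t\cdot z=s\cdot z$.
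\end{itemize}
These axioms let one deform the permutation representation of $W$ on $\cK$. Fix a commutative ring $\cA$ and units $a_s,b_s\in\cA$ for $s\in S$, with $(a_s,b_s)=(a_t,b_t)$ whenever $s$ and $t$ are conjugate in $W$. The \emph{Hecke algebra} $\cH$ is the $\cA$-algebra generated by elements $T_s$ subject to the braid relations and $(T_s-a_s)(T_s-b_s)=0$. On the free $\cA$-module $\cM$ with basis $\{M_z : z\in\cK\}$, let
\begin{equation}\label{action-eq}
T_sM_z=\begin{cases}
M_{s\cdot z}&\text{if }\h(s\cdot z)>\h(z),\\
a_sM_z&\text{if }s\cdot z=z,\\
(a_s+b_s)M_z-a_sb_sM_{s\cdot z}&\text{if }\h(s\cdot z)<\h(z).
\end{cases}
\end{equation}
A class is \emph{perfect} if $(zt)^4=1$ for all of its elements $z$ and all reflections $t$.

\begin{theorem}[Rains and Vazirani {\cite[Theorems 4.6 and 7.1]{RV}}]\label{rv-thm}
Perfect classes are quasiparabolic. If $\cK$ is quasiparabolic and the pairs $(a_s,b_s)$ are all $(q,-1)$ or all $(-1,q)$, then \eqref{action-eq} makes $\cM$ into an $\cH$-module.
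\end{theorem}

This module is generated by $M_{x_0}$, so it is determined by the left ideal
\[\Ann(\cK)=\{H\in\cH : HM_{x_0}=0\}.\]

\begin{example}\label{finite-ex}
The fixed-point-free involutions in $S_{2n}$ form a perfect class with $x_0=s_1s_3\cdots s_{2n-1}$. Write $T_i=T_{s_i}$ and take $(a_s,b_s)=(q,-1)$. The annihilator is generated by the elements $T_{2i-1}-q$ and $(T_{2i+1}-T_{2i-1})T_{2i}$. Reversing heights gives the class of the diagram automorphism $s_i\mapsto s_{2n-i}$, whose annihilator is generated by $T_n-q$ and the elements $T_i-T_{2n-i}$.
\end{example}

Rains and Vazirani \cite{Vanish} used natural affine extensions of these two ideals to prove vanishing theorems for integrals of Macdonald and Koornwinder polynomials. In the introduction of \cite{RV} they conjecture that the extended ideals also arise as annihilators of minimal elements in quasiparabolic modules. There are two obstacles to deducing this from their theory. The relevant affine classes are not perfect, and since they are infinite, it is not clear that finitely many elements generate the annihilators. The first obstacle was removed for affine fixed-point-free involutions by Zhang \cite{Zhang}. Quasiparabolic classes in general were studied by Marberg \cite{MarBar}, who constructed bar operators on their modules.

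The conjecture is stated in \cite{RV} only in words, without a list of generators. The following theorem is our formulation of it for left ideals. We label the generators of $\tilde A_{2n-1}$ cyclically by $s_i$ for $i$ modulo $2n$, and those of $\tilde C_{2n}$ consecutively by $s_0,s_1,\dots,s_{2n}$.

\begin{theorem}\label{four-thm}
Let $n\geq2$. Take $(a_s,b_s)=(q,-1)$, except that in type $\tilde C_{2n}$ the generators $s_0$ and $s_{2n}$ have parameters $(q_0,-1)$ and $(q_{2n},-1)$. In each case below, the class $\cK$ of $x_0$ is quasiparabolic, \eqref{action-eq} defines an $\cH$-module, and the listed elements generate $\Ann(\cK)$.
\begin{itemize}
\item[(A1)] Type $\tilde A_{2n-1}$ with $x_0=s_1s_3\cdots s_{2n-1}$:
\[T_{2i-1}-q\quad\text{and}\quad(T_{2i+1}-T_{2i-1})T_{2i}\qquad(1\leq i\leq n).\]
\item[(A2)] Type $\tilde A_{2n-1}$ with $x_0=\theta : s_i\mapsto s_{2n-i}$:
\[T_0-q,\qquad T_n-q,\qquad T_i-T_{2n-i}\quad(0<i<n).\]
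\item[(C1)] Type $\tilde C_{2n}$ with $x_0=s_1s_3\cdots s_{2n-1}$:
\[T_{2i-1}-q\quad(1\leq i\leq n),\qquad(T_{2i+1}-T_{2i-1})T_{2i}\quad(0<i<n),\]
\[(T_1-q)T_0,\qquad(T_{2n-1}-q)T_{2n}.\]
\item[(C2)] Type $\tilde C_{2n}$ with $x_0=\theta : s_i\mapsto s_{2n-i}$ and $q_0=q_{2n}$:
\[T_n-q,\qquad T_i-T_{2n-i}\quad(0\leq i<n).\]
\end{itemize}
\end{theorem}

This is a special case of a uniform statement. Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ and invariant form $(\cdot,\cdot)$, normalized so that $(\alpha_s,\alpha_s)=1$. Let $\theta$ act on $V$ by permuting the simple roots, and write $V_J$ for the span of $\{\alpha_s : s\in J\}$. We call $\cK$ \emph{nearly perfect} if
\begin{equation}\label{np-eq}
(\beta,z\beta)\in\{-1,0,1\}\qquad\text{for all roots $\beta$}
\end{equation}
for one (equivalently, every) $z\in\cK$. When $W$ is affine, this means exactly that the involution induced by $z$ on the finite root system is perfect.

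Consider a subset $L\subset S$ of one of the following forms, with $k\geq1$:
\begin{itemize}
\item $L=\{s,t,r_1,\dots,r_k\}$ has type $D_{k+2}$, where $D_3=A_3$. Here $r_1,\dots,r_k$ is a path in the Coxeter diagram, and $s$ and $t$ are leaves attached to $r_1$.
\item $L=\{s,r_1,\dots,r_k\}$ has type $B_{k+1}$. Here $s,r_1,\dots,r_k$ is a path and $sr_1$ has order four.
\end{itemize}
We say that $L$ is a \emph{tail} of $x_0$ if $x_0V_L=V_L$ and $r_k$ is the only $r\in L$ with $x_0\alpha_r\neq-\alpha_r$. Our main result is this:

\begin{theorem}\label{main-thm}
Let $\cK$ be a nearly perfect class in any Coxeter system, and assume the parameters $(a_s,b_s)$ are $\theta$-invariant. Then $\cK$ is quasiparabolic, \eqref{action-eq} defines an $\cH$-module, and $\Ann(\cK)$ is generated by these elements:
\begin{itemize}
\item[(R0)] $T_s-a_s$ for each $s\in S$ that commutes with $x_0$.
\item[(R1)] $T_s-T_t$ for each pair of distinct commuting $s,t\in S$ with $x_0\alpha_s=\alpha_t$.
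\item[(R2)] $(T_s-T_t)T_{r_1}T_{r_2}\cdots T_{r_k}$ for each tail of $x_0$ of type $D_{k+2}$.
\item[(R3)] $(T_s-a_s)T_{r_1}T_{r_2}\cdots T_{r_k}$ for each tail of $x_0$ of type $B_{k+1}$.
\end{itemize}
In particular, the quotient of $\cH$ by the left ideal that these elements generate is free over $\cA$, with a basis indexed by $\cK$.
\end{theorem}

Finite generation does not depend on \eqref{np-eq}. Theorem~\ref{general-thm} gives a finite generating set of $\Ann(\cK)$ for every quasiparabolic class. Its proof adapts the argument behind the analogues of Matsumoto's theorem for twisted involutions due to Marberg \cite{MarBraid} and Hansson and Hultman \cite{HH}: a relation between two descents is redundant when a third descent links them. Those results concern words that start at the identity. Here words start at $x_0$, and we must also account for the relations $T_sM_z=a_sM_z$.

Section~\ref{prelim-sect} collects some background. Section~\ref{class-sect} shows that nearly perfect classes are quasiparabolic, and Section~\ref{orbit-sect} constructs their modules. We find generators for annihilators in Section~\ref{rel-sect}, and deduce the theorems above in Section~\ref{proof-sect}.

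\section{Preliminaries}\label{prelim-sect}

For standard facts about Coxeter groups we refer to \cite{BB,Humphreys}. Write $m(s,t)$ for the order of $st$. For $J\subset S$ let $W_J=\langle J\rangle$, and let $w_J$ be its longest element when this group is finite. We transport the Bruhat order from $W$ to $W\theta$.

For a twisted involution $z$, let $\Des(z)=\{s\in S : z\alpha_s<0\}$. This is both the left and the right descent set of $z$, and it generates a finite subgroup. Define
\[F(z)=\{s\in S : z\alpha_s=\pm\alpha_s\}\qquad\text{and}\qquad D(z)=\Des(z)\setminus F(z).\]
We have $s\cdot z=z$ if and only if $s\in F(z)$. If $s\notin F(z)$ then the roots $z\alpha_s$ and $sz\alpha_s$ have the same sign. Hence $\h(s\cdot z)=\h(z)-1$ for $s\in D(z)$, and $\h(s\cdot z)=\h(z)+1$ for $s\notin D(z)\cup F(z)$.

\begin{lemma}\label{longest-lem}
Let $z$ be a twisted involution and $J=\Des(z)$. If $-z$ permutes $\{\alpha_s : s\in J\}$, then $\theta$ preserves $J$ and $z=w_J\theta$.
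\end{lemma}

\begin{proof}
The element $zw_J$ permutes $\{\alpha_s : s\in J\}$. If $r\in S\setminus J$ then $z\alpha_r$ is a positive root outside $V_J$, so $zw_J\alpha_r\in z\alpha_r+V_J$ is also positive. Thus $zw_J$ has length zero and equals $\theta$.
\end{proof}

An element $z\in\cK$ is \emph{$W_J$-minimal} if $\h(s\cdot z)\geq\h(z)$ for all $s\in J$, and \emph{$W_J$-maximal} if the reverse inequalities hold. We quote two known results.

\begin{lemma}[Rains and Vazirani {\cite[\S2]{RV}}]\label{min-lem}
If $\cK$ is quasiparabolic and $J\subset S$, then each $W_J$-orbit in $\cK$ has exactly one $W_J$-minimal element and at most one $W_J$-maximal element.
\end{lemma}

\begin{lemma}[Dyer \cite{Dyer1,Dyer2}]\label{dyer-lem}
Let $U\subset W$ be generated by two distinct reflections. The positive roots of the reflections in $U$ determine a canonical pair of Coxeter generators for $U$. Each coset $Uz$ has a unique element $z_0$ of minimal length, and $u\mapsto uz_0$ is order-preserving from the Bruhat order of $U$ to the ambient Bruhat order.
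\end{lemma}

\section{Classes}\label{class-sect}

\begin{proposition}\label{qp-prop}
A nearly perfect class is quasiparabolic.
\end{proposition}

\begin{proof}
Let $z\in\cK$ and let $t$ be a reflection with $t\cdot z\neq z$. We first show that $z$ and $t\cdot z$ are comparable in Bruhat order.

Let $t'=ztz\neq t$ and $U=\langle t,t'\rangle$. By \eqref{np-eq}, the order of $tt'$ is two or infinite. Therefore $U$ has two conjugacy classes of reflections. They are represented by $t$ and $t'$, and also by the canonical generators $c$ and $d$ of $U$. Conjugation by $z$ exchanges these classes.

Write $z=uz_0$ with $u\in U$ and $z_0$ as in Lemma~\ref{dyer-lem}. The coset $Uz=zU$ is closed under inversion, so $z_0^2=1$. By minimality $z_0$ permutes the positive roots of $U$, and hence permutes $\{c,d\}$. It follows that $z_0$ exchanges $c$ and $d$. Since $z_0uz_0=u^{-1}$, the element $u$ is not a reflection, so it is a power of $cd$. Now $t\cdot z=tt'uz_0$ and $tt'=(cd)^{\pm1}$. The lengths of $u$ and $tt'u$ in $U$ thus differ by two. Elements of different lengths in a dihedral group are comparable, so Lemma~\ref{dyer-lem} proves our claim.

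Property (QP1) is now immediate. In the situation of (QP2), let $y=t\cdot z$. Then $z<y$, and because $s$ changes heights by at most one, we must have
\[\ell(szs)=\ell(y)=\ell(z)+2=\ell(sys)+2.\]
Since $s$ is a left and right descent of $y$, the lifting property gives $sz\leq y$ and then $szs\leq y$. Comparing lengths shows that $szs=y$.
\end{proof}

\section{Orbits}\label{orbit-sect}

In this section and the next, $\cK$ is any quasiparabolic class.

Fix distinct $s,t\in S$ and let $J=\{s,t\}$. View a $W_J$-orbit as a graph by joining each $z$ to $s\cdot z$ and to $t\cdot z$. The height changes by one along each edge that is not a loop. By Lemma~\ref{min-lem}, an infinite orbit has no $W_J$-maximal element, and a finite orbit has one of two shapes:
\begin{itemize}
\item A \emph{cycle} with $2k$ vertices, made of two increasing chains of length $k$.
\item An increasing \emph{path} with $k$ vertices and a loop at each end.
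\end{itemize}
In both cases $st$ acts on the orbit with order $k$. We call $k$ the \emph{period} of the orbit. It divides $m(s,t)$ when the latter is finite. The orbit is \emph{long} if $k=m(s,t)$ and \emph{short} otherwise.

\begin{lemma}\label{short-lem}
Suppose $y\in\cK$ has $t\in D(y)$ and $s\in D(y)\cup F(y)$, so that its $W_J$-orbit is finite. Assume this orbit is short. Then $m(s,t)<\infty$ and the following hold:
\begin{itemize}
\item[(a)] If $s\in D(y)$ then $y\alpha_s=-\alpha_t$.
\item[(b)] If $s\in F(y)$ then $y\alpha_s=\alpha_s$ and $ys\alpha_t=-\alpha_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be the period. The element $g=(st)^k\neq1$ commutes with $y$, so $y$ preserves the subspace $(g-1)V\subset V_J$.

Suppose $m(s,t)=\infty$ and let $\delta=\alpha_s+\alpha_t$. Then $(g-1)V$ contains $\delta$, and $\RR\delta$ is the radical of the form on this subspace. Therefore $y\delta=\pm\delta$. If $y\delta=-\delta$ then $y$ makes infinitely many of the positive roots $\alpha_s+j\delta$ negative, which is impossible. If $y\delta=\delta$ then $y\alpha_s=\delta-y\alpha_t$ is positive and different from $\alpha_s$, contrary to the hypothesis on $s$.

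Thus $m(s,t)<\infty$. Now $g$ is a nontrivial rotation of the Euclidean plane $V_J$, so $y$ preserves $(g-1)V=V_J$. If $y\alpha_s$ and $y\alpha_t$ are both negative, then the involution $-y$ preserves the cone spanned by $\alpha_s$ and $\alpha_t$, so it permutes these roots. As $t\notin F(y)$, it exchanges them. This proves (a), and shows that $y\alpha_s=\alpha_s$ if $s\in F(y)$. In the latter case $y$ acts on $V_J$ as the reflection fixing $\alpha_s$, so $ys$ acts there as $-1$.
\end{proof}

\begin{definition}
The parameters of $\cH$ are \emph{admissible} for $\cK$ if $(a_s,b_s)=(a_t,b_t)$ whenever some finite $\langle s,t\rangle$-orbit with more than one element has odd period.
\end{definition}

Equal parameters are always admissible.

\begin{lemma}\label{module-lem}
For admissible parameters, \eqref{action-eq} defines an $\cH$-module.
\end{lemma}

\begin{proof}
The quadratic relations are clear. Assume $m(s,t)<\infty$ and consider the span of an $\langle s,t\rangle$-orbit of period $k$. If the orbit is a point then $T_s$ and $T_t$ act by the scalars $a_s$ and $a_t$, which satisfy the braid relation.

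Otherwise, admissibility ensures that the dihedral group of order $2k$ has a Hecke algebra with the given parameters. (When $k=1$ we identify its two generators.) The formulas \eqref{action-eq} are those of its regular representation if the orbit is a cycle, and those of a representation induced from a character of a rank one parabolic subalgebra if the orbit is a path. Hence $T_s$ and $T_t$ satisfy the braid relation of length $k$. This implies the relation of length $m(s,t)$, since $k$ divides $m(s,t)$.
\end{proof}

When $\cK$ is nearly perfect, the two conclusions of Lemma~\ref{short-lem} determine $m=m(s,t)$. Indeed, if $y\in\cK$, $t\in D(y)$, and $m<\infty$, then \eqref{np-eq} gives
\begin{align}
y\alpha_s=-\alpha_t\quad&\Rightarrow\quad(\alpha_s,y\alpha_s)=\cos(\pi/m)\quad\Rightarrow\quad m=2,\label{two-eq}\\
y\alpha_s=\alpha_s\text{ and }ys\alpha_t=-\alpha_t\quad&\Rightarrow\quad(\alpha_t,y\alpha_t)=\cos(2\pi/m)\quad\Rightarrow\quad m=4.\label{four-eq}
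\end{align}
In the second line $y\alpha_t=-s\alpha_t$, and $m=2$ is excluded because $t\notin F(y)$.

\begin{corollary}\label{adm-cor}
If $\cK$ is nearly perfect then all $\theta$-invariant parameters are admissible.
\end{corollary}

\begin{proof}
Consider an $\langle s,t\rangle$-orbit of odd period with more than one element, and let $y$ be its maximal element. If the orbit is long then $m(s,t)$ is odd, so $s$ and $t$ are conjugate. If it is a short cycle then $t=ysy$ by Lemma~\ref{short-lem}(a), so $t$ is conjugate in $W$ to $\theta s\theta$. A short path cannot occur, since by \eqref{four-eq} its period would be two.
\end{proof}

\section{Relations}\label{rel-sect}

Assume the parameters of $\cH$ are admissible. A \emph{reduced word} for $z\in\cK$ is a sequence $(s_1,\dots,s_j)$ in $S$ with $j=\h(z)$ and $z=s_1\cdots s_j\cdot x_0$. Such words exist by Lemma~\ref{min-lem}. We write $T[z]$ for the product $T_{s_1}\cdots T_{s_j}$ over some reduced word for $z$, so that $T[z]M_{x_0}=M_z$. The word may be chosen arbitrarily at each use of this notation.

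\begin{definition}
An element $y\in\cK$ is \emph{exceptional} if $D(y)=\{s,t\}$ for distinct $s,t\in S$ with $y\alpha_s=-\alpha_t$. A pair $(y,s)\in\cK\times S$ is \emph{exceptional} if $y\neq x_0$, $y\alpha_s=\alpha_s$, and $ys\alpha_t=-\alpha_t$ for all $t\in D(y)$.
\end{definition}

\begin{lemma}\label{exc-lem}
The following statements hold.
\begin{itemize}
\item[(a)] If $y$ is exceptional and $J=\Des(y)$, then $y=w_J\theta$.
\item[(b)] If $(y,s)$ is exceptional and $J=\Des(y)\cup\{s\}$, then $ys=w_J\theta$. This element acts on $V_J$ as $-1$, and $s$ commutes with every element of $J\setminus D(y)$.
\end{itemize}
In both cases $W_J$ is finite and $\theta$ preserves $J$. In particular, there are only finitely many exceptional elements and pairs.
\end{lemma}

\begin{proof}
If $r\in\Des(y)\setminus D(y)$ then $y\alpha_r=-\alpha_r$. Part (a) thus follows from Lemma~\ref{longest-lem}.

In part (b), such a root $\alpha_r$ is orthogonal to $\alpha_s$, since the two lie in different eigenspaces of $y$. Hence $r$ commutes with $s$, and the twisted involution $ys=sy$ negates every simple root in $V_J$. If $r\in S\setminus J$ then $ys\alpha_r=y\alpha_r-2(\alpha_r,\alpha_s)\alpha_s$ is positive. So $\Des(ys)=J$, and Lemma~\ref{longest-lem} applies to $ys$.
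\end{proof}

\begin{theorem}\label{general-thm}
If $\cK$ is quasiparabolic and the parameters are admissible, then $\Ann(\cK)$ is generated by the following finite list of elements:
\begin{itemize}
\item[(i)] $T_s-a_s$ for each $s\in F(x_0)$.
\item[(ii)] $T_sT[s\cdot y]-T_tT[t\cdot y]$ for each exceptional element $y$, where $D(y)=\{s,t\}$.
\item[(iii)] $(T_s-a_s)T[y]$ for each exceptional pair $(y,s)$.
\end{itemize}
\end{theorem}

\begin{proof}
These elements generate a left ideal $I\subset\Ann(\cK)$. We prove two claims for each $y\in\cK$ by induction on $\h(y)$:
\begin{itemize}
\item[(1)] The image $N_y$ of $T[y]$ in $\cH/I$ does not depend on the choice of reduced word.
\item[(2)] $T_sN_y=a_sN_y$ for all $s\in F(y)$.
\end{itemize}
Both hold for $y=x_0$ by (i). Assume $y\neq x_0$, so that $D(y)$ is nonempty.

For (1), it suffices to show that $T_sN_{s\cdot y}=T_tN_{t\cdot y}$ for distinct $s,t\in D(y)$. Let $x$ be the minimal element of the $\langle s,t\rangle$-orbit of $y$, which is a cycle. If this orbit is long, then by induction the two sides are $T_sT_tT_s\cdots N_x$ and $T_tT_sT_t\cdots N_x$, with $m(s,t)$ factors. They agree by the braid relation.

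If the orbit is short then $y\alpha_s=-\alpha_t$ and $y\alpha_t=-\alpha_s$ by Lemma~\ref{short-lem}. Suppose $D(y)$ has a third element $r$. The same lemma shows that the orbits of $y$ under $\langle r,s\rangle$ and $\langle r,t\rangle$ are long, so
\[T_sN_{s\cdot y}=T_rN_{r\cdot y}=T_tN_{t\cdot y}.\]
If there is no third element then $y$ is exceptional, and we can use (ii).

For (2), let $s\in F(y)$. Suppose the $\langle s,t\rangle$-orbit of $y$ is long for some $t\in D(y)$. This orbit is a path with $m=m(s,t)$ vertices. Its minimal element $x$ is fixed by $r$, where $r=s$ if $m$ is even and $r=t$ if $m$ is odd. Either way $a_r=a_s$. Let $P=T_tT_sT_t\cdots$ have $m-1$ factors. Then $N_y=PN_x$ and $T_sP=PT_r$, so by induction
\[T_sN_y=PT_rN_x=a_sN_y.\]
If instead the orbit is short for every $t\in D(y)$, then $(y,s)$ is exceptional by Lemma~\ref{short-lem}(b), and we can use (iii). This completes the induction.

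By (1), (2), and the quadratic relations, the elements $N_y$ satisfy \eqref{action-eq}. Their span is an $\cH$-submodule containing the image of $1$, so it is all of $\cH/I$. The natural map $\cH/I\to\cM$ sends each $N_y$ to the basis element $M_y$. It is therefore an isomorphism, and $I=\Ann(\cK)$.
\end{proof}

For $J\subset S$ let $\cH_J$ be the subalgebra generated by $\{T_s : s\in J\}$. Let $\cA_J$ be the rank one right $\cH_J$-module on which $T_s$ acts by $a_s$, and set $\mathcal{P}_J=\cA_J\otimes_{\cH_J}\cH$. When $W$ is affine and $W_J$ is its finite Weyl group, $\mathcal{P}_J$ is the polynomial representation. The next result shows that the linear functionals on $\mathcal{P}_J$ killed by $\Ann(\cK)$ are parametrized in the same way for all admissible parameters.

\begin{corollary}
The $\cA$-module $\mathcal{P}_J/\mathcal{P}_J\Ann(\cK)$ is free, with a basis indexed by the $W_J$-orbits in $\cK$.
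\end{corollary}

\begin{proof}
This module is $\cA_J\otimes_{\cH_J}\cM$, which is a direct sum over $W_J$-orbits. By Lemma~\ref{min-lem}, each summand is generated by a single element $1\otimes M_x$.

In (ii), choose reduced words that follow the two sides of the $\langle s,t\rangle$-orbit and agree below its minimal element. Admissibility then shows that the character $T_s\mapsto a_s$ of $\cH$ vanishes on all generators in Theorem~\ref{general-thm}. We obtain an $\cH$-module map $\cM\to\cA$ sending each $M_x$ to a unit. Hence each summand is free of rank one.
\end{proof}

\section{Proofs of Theorems~\ref{four-thm} and \ref{main-thm}}\label{proof-sect}

We start with a calculation in types $B$ and $D$. Let $L\subset S$ have one of the two forms in the definition of a tail, and let $p=|L|$. Choose an orthonormal basis $e_1,\dots,e_p$ of $V_L$ in which the simple roots are positive multiples of
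\[
\begin{array}{ll}
e_2-e_1,\ e_2+e_1,\ e_3-e_2,\ \dots,\ e_p-e_{p-1}&\text{for $s,t,r_1,\dots,r_k$ in type $D$,}\\[2pt]
e_1,\ e_2-e_1,\ \dots,\ e_p-e_{p-1}&\text{for $s,r_1,\dots,r_k$ in type $B$.}
\end{array}
\]
Suppose a twisted involution fixes one of these basis vectors and negates the others. Its $W_L$-conjugates all agree on $V_L^\perp$, so they are determined by their restrictions to $V_L$. There are $p$ of them, say $y_1,\dots,y_p$, where $y_i$ fixes $e_i$.

Since $y_{i+1}(e_{i+1}\mp e_i)=e_{i+1}\pm e_i$, conjugating $y_p$ successively by $r_k,\dots,r_1$ raises the height at every step. In type $D$ this leads to $y_2$, which both $s$ and $t$ raise to $y_1$. In type $B$ it leads to $y_1$, which is fixed by $s$. Finally, $y_p$ negates all simple roots in $V_L$ other than $\alpha_{r_k}$, which it sends to a positive root.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The first two assertions are Proposition~\ref{qp-prop}, Corollary~\ref{adm-cor}, and Lemma~\ref{module-lem}.

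The elements (R0) clearly annihilate $M_{x_0}$. In (R1), both $s$ and $t$ raise $x_0$ to $stx_0$. If $L$ is a tail of $x_0$ then $x_0$ negates $e_1,\dots,e_{p-1}$ and fixes $e_p$, so $x_0=y_p$. The calculation above then shows that (R2) and (R3) annihilate $M_{x_0}$.

It remains to show that each generator (ii) or (iii) in Theorem~\ref{general-thm} is on our list, for suitable reduced words. Let $J$ be the set attached to the generator by Lemma~\ref{exc-lem}. No element of $W_J\theta$ has a descent outside $J$. By Lemma~\ref{min-lem}, any $W_J$-minimal element of $\cK\cap W_J\theta$ is therefore equal to $x_0$.

Suppose $y$ is exceptional with $D(y)=\{s,t\}$. By \eqref{two-eq}, $s$ and $t$ commute. The map $-y$ induces an automorphism of the Coxeter diagram of $J$ which exchanges $s$ and $t$ and fixes all other vertices. Since $W_J$ is finite, there are two possibilities:
\begin{itemize}
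\item The vertices $s$ and $t$ are isolated in $J$. Then $s\cdot y=t\cdot y$ exchanges $\alpha_s$ and $\alpha_t$ and negates the other simple roots in $V_J$. This element is $W_J$-minimal, so it equals $x_0$, and (ii) has the form (R1).
\item The vertices $s$ and $t$ are leaves with a common neighbor, in a component $L$ of $J$ of type $D_p$ with $p\geq3$. Then $y=y_1$. The element $y_p$ negates every simple root in $V_J$ other than $\alpha_{r_k}$, and is $W_J$-minimal. Hence $y_p=x_0$, the set $L$ is a tail, and (ii) has the form (R2).
\end{itemize}

Next suppose $(y,s)$ is exceptional. By Lemma~\ref{exc-lem}(b) and \eqref{four-eq}, the neighbors of $s$ in $J$ are the elements of the nonempty set $D(y)$, and each is joined to $s$ by an edge of weight four. Since $W_J$ is finite, there is only one such neighbor, and the component $L$ of $J$ containing $s$ has type $B_p$ with $s$ at its end. As $ys$ acts on $V_J$ by $-1$, we have $y=y_1$. It follows as before that $y_p=x_0$, that $L$ is a tail, and that (iii) has the form (R3).
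\end{proof}

\begin{proof}[Proof of Theorem~\ref{four-thm}]
Modulo the radical of $V$, each root is a multiple of $\varepsilon_i\pm\varepsilon_j$ or $\varepsilon_i$, where $\varepsilon_1,\dots,\varepsilon_{2n}$ is the standard basis of $\RR^{2n}$. In cases (A1) and (C1), the element $x_0$ acts on this quotient by exchanging $\varepsilon_{2i-1}$ and $\varepsilon_{2i}$. In cases (A2) and (C2) it acts by $\varepsilon_i\mapsto-\varepsilon_{2n+1-i}$. Either map sends each of these vectors to itself, to its negative, or to a vector with disjoint support. The four classes are therefore nearly perfect. In each case $D(x_0)$ is empty, so $x_0$ is the minimal element of its class, and Theorem~\ref{main-thm} applies.

In cases (A2) and (C2) no simple root is negated by $x_0$, so there are no tails. The elements (R0) and (R1) are the ones listed.

In cases (A1) and (C1), $x_0$ negates $\alpha_{s_i}$ for odd $i$, and sends the remaining simple roots to positive roots which are not simple. Thus (R0) gives the elements $T_{2i-1}-q$ and (R1) gives nothing. The generators with odd indices commute, so every tail has $k=1$. The tails of type $D_3$ are the sets $\{s_{2i+1},s_{2i-1},s_{2i}\}$, with $1\leq i\leq n$ in case (A1) and $0<i<n$ in case (C1). Tails of type $B_2$ occur only in case (C1), where $(s,r_1)$ is $(s_1,s_0)$ or $(s_{2n-1},s_{2n})$. These give the remaining generators.
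\end{proof}

\begin{remark}
The results carry over to extended affine Hecke algebras. Let $\Omega$ be a group acting on $(W,S)$ by automorphisms that preserve the parameters, and let $\Omega_0$ be a subgroup that commutes with $\theta$ and fixes $x_0$. Then $\Omega_0$ permutes the basis of $\cM$. The annihilator of $M_{x_0}$ in $\cH\rtimes\Omega_0$ is generated by $\Ann(\cK)$ and the elements $\omega-1$ for $\omega\in\Omega_0$, since modulo the latter every element is congruent to one of $\cH$. The same elements generate the annihilator of $1\otimes M_{x_0}$ in the module induced to $\cH\rtimes\Omega$.
\end{remark}

\end{document}
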